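# Balancing a vertical stick with a horizontal noise: a critical angle and a critical strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a horizontal force, applied without feedback, can balance a stick whose foot slides on a plate. No force, random or otherwise, can stabilize it within the angle $\theta_c=\arcsin(1/3)\approx19.5^\circ$ of the vertical, or at any angle if the plate can only push on the foot. The angle $\theta_c$ is sharp. With the foot held in a groove and any nonzero drag, a coloured noise of zero mean keeps the stick up for all time, inside any wider cone and asymptotically vertical between brief pulses. For a fast noise added to a steady force we find the exact critical strength for stabilization at a tilt. All results are proved for the full nonlinear equation.

## I. Introduction

An inverted pendulum can be held up by shaking its support vertically, as Stephenson and Kapitza found [1,2]. Random vertical shaking has been studied by Ovseyevich [3], Sanz-Serna and Calvo [4], and Simons and Meerson [5]. Averaged potentials for vibrated carts and other mechanical systems are treated in [6,7]. Horizontal motion of the support leads instead to Whitney's problem, where a non-falling motion always exists [8,9]. Stepanov and Skvortsov [10] showed that this motion is fixed by its end points and found it to be unstable. More recently, Nachiketh and Bhattacharjee [11] prescribed the horizontal *force* on the foot of a stick. From a formal expansion they concluded that a strong enough exponentially correlated noise stabilizes the stick near the vertical, and that a periodic force does not.

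In this work we find the exact limits of stabilization in their model. Stabilization near the vertical turns out to be impossible for every force (Sec. III), so the criterion of [11] does not hold. Coloured noise does stabilize the stick once the angle is allowed to exceed $\arcsin(1/3)$. It can do so around the vertical (Sec. IV), or at a fixed tilt above a critical strength (Sec. V). To our knowledge these thresholds are new.

The Kapitza argument suggests where the angle comes from. Let $\theta$ be measured from the upward vertical, and let the support of a pendulum vibrate with mean square velocity $\sigma^2$. In suitable units the effective potentials for vertical and horizontal vibration are [2]

$$\cos\theta+\tfrac12\sigma^2\sin^2\theta,\qquad \cos\theta+\tfrac12\sigma^2\cos^2\theta .\tag{1.1}$$

Above the horizontal the second is concave in $u=\sin\theta$. A steady horizontal force adds a term linear in $u$ and cannot create a minimum. For the sliding stick, however, $\cos^2\theta$ is replaced by

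$$h(u)=\frac{1-u^2}{1+3u^2},\tag{1.2}$$

which is convex for $|u|>1/3$. We shall show that this inflection point governs the exact dynamics at all frequencies and amplitudes.

## II. The vertical stick

A uniform stick of mass $m$ and length $l$ moves in a vertical plane. Its foot slides without friction along a horizontal line under a force $mgf(t)$, where $f$ is locally integrable. As in [11], the foot cannot leave the line. With $X$ the abscissa of the centre of mass, the Lagrangian is

$$\frac m2\dot X^2+\frac{ml^2}{24}(1+3\sin^2\theta)\dot\theta^2-\frac{mgl}2\cos\theta+mgf\Big(X-\frac l2\sin\theta\Big).\tag{2.1}$$

We allow a linear air drag of rate $\gamma\ge0$ on each mass element, so that the dissipation function is $\gamma$ times the kinetic energy. We measure time in units of $\sqrt{l/6g}$ and $X$ in units of $l/6$, and write

$$u=\sin\theta,\qquad y=\cos\theta,\qquad M=1+3u^2 .$$

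Then $\ddot X+\gamma\dot X=f$ and

$$M(\ddot\theta+\gamma\dot\theta)+3uy\,\dot\theta^2=u-fy .\tag{2.2}$$

For $\gamma=0$ this is the equation of [11]. The upward reaction of the plate, in units of $mg$, is

$$N=1+3(\ddot y+\gamma\dot y),\tag{2.3}$$

and Eq. (2.2) can also be written $\ddot\theta+\gamma\dot\theta=Nu-fy$.

For $|\theta|<\pi/2$, the momentum $p=M\dot\theta/y$ conjugate to $u$ gives

$$\dot u=hp,\qquad \dot p=-\gamma p-\tfrac12h_up^2+\frac uy-f .\tag{2.4}$$

Two functions will recur:

$$G=\frac1{My},\qquad k=\tfrac12y^3h_{uu}=\frac{4(9u^2-1)y^3}{M^3}.\tag{2.5}$$

The function $G$ decreases as $u^2$ goes from $0$ to $5/9$, where it has its minimum $9/16$. The function $k$ is positive exactly when $|\theta|>\theta_c=\arcsin(1/3)$. Its maximum is at the root $u^2=3-\frac23\sqrt{17}$ of $9u^4-54u^2+13=0$, that is, at $|\theta|\approx30.1^\circ$. We define

$$\sigma_c^2=1/\max k\approx1.650 .\tag{2.6}$$

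We now linearize about an arbitrary motion with $|\theta|<\pi/2$. Let $s=\int_0^\theta\sqrt M\,d\theta$, and let primes denote $d/ds$. Equation (2.2) becomes

$$\alpha\equiv\ddot s+\gamma\dot s=-y'-fu' .\tag{2.7}$$

With $b=Gy'$, direct differentiation gives

$$u'=\sqrt h,\qquad y'=-\frac u{\sqrt M},\qquad y''=-\frac y{M^2},\qquad \frac{u''}{u'}=\frac{h'}{2h}=4b,$$

$$4by'-y''=G,\qquad b^2=\frac{u^2}{M^3y^2},\qquad b'=-\frac{(1-3u^2)^2}{M^3y^2}.$$

A variation $\eta=\delta s$ obeys $\ddot\eta+\gamma\dot\eta=-(y''+fu'')\eta$. Eliminating $f$ by Eq. (2.7), we get

$$\ddot\eta+\gamma\dot\eta=V\eta,\qquad V=G+4b\alpha .\tag{2.8}$$

Put $\eta=w\phi$ with $w=h^{n/8}$ and $n$ a positive constant, so that $w'/w=nb$. Then

$$\frac d{dt}(w^2\dot\phi)+\gamma w^2\dot\phi=w^2R\,\phi,\tag{2.9}$$

$$R=V-\frac{\ddot w+\gamma\dot w}{w}=G+(4-n)b\alpha-(nb'+n^2b^2)\dot s^2 .$$

Equation (2.3) gives $3b\alpha=G(N-1-3y''\dot s^2)$, and therefore

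$$R=\frac G3\big[n-1+(4-n)N\big]+\frac{4-(n+1)(n+4)u^2+9nu^4}{M^3y^2}\,\dot s^2 .\tag{2.10}$$

We need two cases. For $n=4$, using $\dot s^2=hp^2$,

$$R=G\,(1-kp^2).\tag{2.11}$$

For $n=7/4$ the numerator in Eq. (2.10) is $4-\frac{253}{16}u^2+\frac{63}4u^4$. It is positive because $253^2<256\cdot252$, so

$$R\ge\tfrac14G\,(1+3N).\tag{2.12}$$

## III. Limits on stabilization: an arbitrary force

We consider three conditions that a motion might satisfy throughout an interval $[0,t]$.

- **(a)** $|\theta|\le\theta_c$. Here we set $\kappa=9\sqrt2/16$.
- **(b)** $\theta\in I$ and $|p|\le P$, where $I\subset(-\pi/2,\pi/2)$ is a compact interval and $P^2\max_Ik<1$. Here we set $\kappa=\min_I G\,[1-P^2\max(k,0)]$.
- **(c)** $|\theta|<\pi/2$ and $N\ge0$, as for a stick that merely rests on the plate. Here we set $\kappa=9/64$.

Take $n=4$ in cases (a) and (b), and $n=7/4$ in case (c). Equations (2.11) and (2.12) give $R\ge\kappa>0$ in each case, and $w\le1$. Let $\lambda>0$ solve $\lambda^2+\gamma\lambda=\kappa$.

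We fix $f$ and $\theta(0)$, and call $S_t$ the set of initial velocities $\dot s(0)$ for which the chosen condition holds on $[0,t]$. We show that the map from $S_t$ to the final position is one-to-one and strongly expanding.

**The map is one-to-one.** This step extends the uniqueness result of [10]. The device is the monotonicity identity familiar from mean field games [12].

Take two motions in $S_t$ and let $\Delta$ denote the difference between them. Let $\Pi(u)$ be the linear function equal to $p_1^2$ at $u_1$ and to $p_2^2$ at $u_2$. We have

$$\Delta(hp)\,\Delta p=\tfrac12(h_1+h_2)(\Delta p)^2+\tfrac12\Delta h\,\Delta(p^2),$$

and, integrating by parts,

$$\Delta u\int_{u_1}^{u_2}h_{uu}\Pi\,du=\Delta u\,\Delta(h_up^2)-\Delta h\,\Delta(p^2).$$

For $D=\Delta u\,\Delta p$, Eq. (2.4) therefore gives

$$\dot D+\gamma D=\frac{h_1+h_2}2(\Delta p)^2+\Delta u\int_{u_1}^{u_2}\frac{1-k\Pi}{y^3}\,du .\tag{3.1}$$

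The force has cancelled, and the right side is nonnegative in cases (a) and (b).

In case (c) put $r=\dot\theta/y$, so that $\dot u=y^2r$ and $\dot r=-\gamma r+ur^2+Nu/y-f$. We now take $D=\Delta u\,\Delta r+3\Delta y\,\Delta\dot y$. The same computation with $y^2$ in place of $h$, together with Eq. (2.3), gives

$$\dot D+\gamma D=\frac{y_1^2+y_2^2}2(\Delta r)^2+\frac{r_1^2+r_2^2}2(\Delta u)^2+3(\Delta\dot y)^2+\Big(\frac{N_1}{y_1}+\frac{N_2}{y_2}\Big)(1-\cos\Delta\theta).\tag{3.2}$$

This is again nonnegative.

In all cases $D(0)=0$, and the right side is strictly positive near time zero if the initial velocities differ. Hence $D(t)>0$. Since $D$ vanishes when the two angles agree, the final angles differ.

**The map is expanding.** Let $Z=\int_0^s ds/w$. The derivative $\phi=\partial Z(t)/\partial\dot s(0)$ solves Eq. (2.9). With $\zeta=w^2\dot\phi$,

$$\dot\phi=\zeta/w^2,\qquad \dot\zeta=-\gamma\zeta+w^2R\phi,\qquad \phi(0)=0,\quad\zeta(0)=w(0).$$

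Both functions are positive at later times, and at time $1$ both are at least $c_0=w(0)e^{-\gamma}$. Put $\nu=\lambda/(2\lambda+\gamma)$. The inequality between arithmetic and geometric means gives

$$\frac d{dt}\ln(\phi^{1-\nu}\zeta^\nu)=(1-\nu)\frac{\zeta}{w^2\phi}+\nu\frac{w^2R\phi}\zeta-\nu\gamma\ \ge\ 2\sqrt{\nu(1-\nu)\kappa}-\nu\gamma=\lambda .$$

Since $\dot\phi\ge\zeta$, it follows for $t\ge1$ that

$$\frac d{dt}\phi^{1/\nu}\ge\frac1\nu\big(c_0e^{\lambda(t-1)}\big)^{1/\nu}.$$

Integrating from time $1$ yields $\phi(t)\ge c\,e^{\lambda t}$, with $c>0$ independent of $f$.

The range of $Z$ is bounded. This is clear in cases (a) and (b). In case (c) it holds because $1/w$ grows only like $y^{-7/16}$ near the horizontal. Applying the change of variables formula to the one-to-one map $\dot s(0)\mapsto Z(t)$ on $S_t$ proves the following.

> **Theorem 1.** In each of the cases (a), (b) and (c), for every $\gamma\ge0$ and every force $f$, the Lebesgue measure of $S_t$ satisfies
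> $$|S_t|\le Ce^{-\lambda t}\qquad(t\ge1).\tag{3.3}$$
> The constant $C$ depends on $\gamma$, $\theta(0)$ and the chosen condition, but not on $f$.

In particular, the initial states that satisfy the condition forever have zero area. The bound holds for each realization of a noise. So if the initial velocity has a bounded density and is independent of the noise, the survival probability is $O(e^{-\lambda t})$, whatever the strength and colour of the noise.

Case (a) excludes the small oscillations predicted in Eq. (3.18) of [11]. The discrepancy can be traced to the averaging there. For exponentially correlated noise the first-order velocity $\dot\theta_1$ diffuses. The averages in [11] are divided by a factor proportional to $t$, which retains $\langle\dot\theta_1^2\rangle$ and removes $\langle\theta_1\ddot\theta_1\rangle$. For a stationary response these two averages are equal and opposite, and keeping both reverses the sign of the effect.

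## IV. Kapitza like stabilization: random pulses

We now show that $\theta_c$ cannot be increased. Fix any $\gamma\ge0$, any angle $\theta_m\in(\theta_c,\pi/2)$, a repetition time $L$ and a pulse duration $\tau<L$. We prescribe a motion and read off the force, as Polekhin does in [13]. Stability is then decided by a Hill equation rather than by averaging, in the spirit of [14].

Let $\vartheta(t)$ consist of a smooth excursion supported in $(0,\tau/2)$, followed by the negative of the same excursion in $(\tau/2,\tau)$. We require $|\vartheta|<\theta_m$. For $0\le\mu\le1$, let $f_\mu$ be the force for which $\theta=\mu\vartheta$ solves Eq. (2.2). It is smooth and supported in $(0,\tau)$.

Equation (2.2) is invariant under $(\theta,f)\to(-\theta,-f)$. Hence $\int f_\mu\,dt=0$, and for any signs $\epsilon_j=\pm1$ the force

$$f(t)=\sum_j\epsilon_jf_\mu(t-jL)\tag{4.1}$$

admits the exact solution

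$$\theta_{\rm ref}(t)=\mu\sum_j\epsilon_j\vartheta(t-jL).\tag{4.2}$$

Both $b$ and $\alpha$ are odd under this symmetry. The coefficient $V=V_\mu(t)$ in Eq. (2.8) is therefore $L$-periodic and *does not depend on the signs*. With $\eta=e^{-\gamma t/2}\psi$ we obtain

$$H_\mu\psi\equiv-\ddot\psi+\big(V_\mu+\tfrac14\gamma^2\big)\psi=0 .\tag{4.3}$$

Choose $\beta\in(0,\pi)$ with $\beta/2\pi$ Diophantine. Let $E(\mu)$ be the lowest eigenvalue of $H_\mu$ on $[0,L]$ under the self-adjoint boundary condition $(\psi,\dot\psi)(L)=e^{i\beta}(\psi,\dot\psi)(0)$. It is continuous in $\mu$ by the variational principle. Also $E(0)>0$, since $V_0=1$.

We can arrange that $E(1)<0$. Take a smooth real $\phi\not\equiv0$ supported in a closed interval $J\subset(0,\tau/2)$, and use the trial function $\psi=\sqrt h\,\phi$. Integration by parts and Eq. (2.11) give

$$\int\psi H_1\psi\,dt=\int h\Big[\big(\dot\phi-\tfrac12\gamma\phi\big)^2+G(1-kp^2)\phi^2\Big]dt .\tag{4.4}$$

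On $J$ let $\vartheta=\bar\theta+a\sin\Omega t$, where $a>0$ and $[\bar\theta-a,\bar\theta+a]\subset(\theta_c,\theta_m)$. There $hGk$ is bounded below by a positive constant, and $p^2\ge\dot\vartheta^2$. The term containing $p^2$ therefore tends to $-\infty$ as $\Omega\to\infty$, while the others stay bounded. We fix $\Omega$ so large that Eq. (4.4) is negative.

By continuity $E(\mu)=0$ for some $\mu\in(0,1)$, which we now fix. Then $e^{i\beta}$ is a Floquet multiplier of the real equation (4.3). The multipliers of Eq. (2.8) are thus $e^{-\gamma L/2\pm i\beta}$.

Let $\Phi_\pm$ be the nonlinear maps that advance $z=(s,\dot s)$ through one period with the pulse $\pm f_\mu$. They fix the origin and have the same derivative there. In a suitable Euclidean norm this derivative is $e^{-\gamma L/2}$ times a rotation. So near the origin

$$|\Phi_\pm(z)|\le e^{-\gamma L/2}|z|+C|z|^2 .\tag{4.5}$$

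For $\gamma>0$, both maps shrink $|z|$ by a fixed factor on a small ball. For $\gamma=0$, Eq. (4.5) keeps $|z|$ below $2|z(0)|$ for $c/|z(0)|$ periods. Moreover $\Phi_+$ is then smooth and area preserving. An elliptic fixed point of such a map of the plane is Lyapunov stable if its rotation number is Diophantine, by Herman's theorem as proved by Fayad and Krikorian [15].

Within each period, the distance from $\theta_{\rm ref}$ is at most a constant times its value at the start of that period. We have proved the following.

> **Theorem 2.** For every $\theta_m\in(\theta_c,\pi/2)$, $0<\tau<L$ and $\gamma\ge0$, there is a smooth pulse of duration $\tau$ and zero impulse with these properties.
>
> (i) If $\gamma>0$, there is a neighbourhood of the upright state of rest such that, for every sequence of signs in Eq. (4.1), all motions starting in it satisfy $|\theta|<\theta_m$ for all $t\ge0$. They converge exponentially to $\theta_{\rm ref}$, which is exactly vertical between pulses.
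>
> (ii) If $\gamma=0$, then for every sequence of signs $\theta_{\rm ref}$ is linearly stable, and a small initial deviation $\delta$ remains $O(\delta)$ for a time at least $c/\delta$. If all signs are equal, $\theta_{\rm ref}$ is Lyapunov stable.

Choose the signs by independent fair coin tosses, and the phase of the pulse train uniformly. Then $f$ is a stationary coloured noise with

$$\langle f\rangle=0,\qquad\langle f(t_0)f(t_0+t)\rangle=\frac1L\int f_\mu(t')f_\mu(t'+t)\,dt' .\tag{4.6}$$

For $\gamma>0$ every realization of this noise balances the stick. The fraction $\tau/L$ of time occupied by the pulses can be as small as we please. The stick also stays on a finite plate, because $\dot X+\gamma X$ differs from the bounded function $\int_0^tf$ by a constant. Part (ii) shows that a periodic force stabilizes even the undamped model of [11].

## V. Kapitza like stabilization: fast coloured noise

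We turn to a steady force with a fast random modulation,

$$f(t)=F+\dot v_\Gamma(t),\qquad v_\Gamma(t)=v(\Gamma t).\tag{5.1}$$

Here $v$ is any stationary ergodic process with $C^1$ paths, mean zero and variance $\sigma^2$. We describe the state, including the initial state, by $z=(\theta,q)$ with $q=M\dot\theta+v_\Gamma y$. Equation (2.2) becomes

$$\dot\theta=\frac{q-v_\Gamma y}M,\qquad \dot q=3uy\,\dot\theta^2-v_\Gamma u\,\dot\theta-\gamma M\dot\theta+u-Fy .\tag{5.2}$$

This has the form

$$\dot z=Y_0(z)+a_1Y_1(z)+a_2Y_2(z),\qquad a_1=v_\Gamma,\quad a_2=v_\Gamma^2-\sigma^2,$$

with smooth vector fields $Y_i$. The averaged system $\dot{\bar z}=Y_0(\bar z)$ is

$$M(\ddot\theta+\gamma\dot\theta)+3uy\,\dot\theta^2=-\frac{dW}{d\theta},\qquad W=y+Fu+\tfrac12\sigma^2h,\tag{5.3}$$

with $q=M\dot\theta$, and

$$W_{uu}=\frac{k\sigma^2-1}{y^3}.\tag{5.4}$$

**The averaging error.** We use the classical method [16] in a pathwise form. For $0<\delta\le1$, call a window $[t_0,t_0+T]$ *good* if $|\int_{t_0}^ta_i|\le\delta$ for $i=1,2$ and all $t$ in the window.

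On a good window $\int v_\Gamma^2\le\sigma^2T+1$. This bounds $\int|a_i|$, and hence $\int|\dot z|$ as long as $z$ stays in a fixed compact set. Integration by parts then gives $|\int_{t_0}^ta_iY_i(z)|\le C\delta$. If $z(t_0)=\bar z(t_0)$, Gronwall's inequality yields

$$|z-\bar z|\le C\delta\quad\text{on the window},\tag{5.5}$$

with $C$ independent of $\Gamma$ and $\delta$. For small $\delta$, this estimate itself keeps $z$ in a compact neighbourhood of the averaged orbit. By the ergodic theorem, for any $T$ and $\delta$ the window $[0,T]$ is almost surely good for all large $\Gamma$.

**Below the critical strength.** If $\sigma<\sigma_c$, then $W$ is strictly concave in $u$ for every $F$. Its only critical point on $|\theta|\le\pi/2$ is a nondegenerate maximum in the interior. An averaged motion that approaches this maximum at all times lies on its stable manifold, which has zero area. Every other non-equilibrium motion eventually moves away from it and crosses the horizontal. By Eq. (5.5), so does the true motion when $\Gamma$ is large.

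**Above the critical strength.** If $\sigma>\sigma_c$, choose $\theta_*\in(\theta_c,\pi/2)$ with $k(\theta_*)\sigma^2>1$, and set

$$F=\tan\theta_*+\frac{4\sigma^2\sin\theta_*}{(1+3\sin^2\theta_*)^2}.\tag{5.6}$$

Then $W$ has a nondegenerate minimum at $\theta_*$. Given a neighbourhood $U$ of $(\theta_*,0)$, there is a closed ball $B$ about this point whose averaged orbits stay in a compact subset of the interior of $U$. By Eq. (5.5), the exit time from $U$ tends to infinity with $\Gamma$.

If $\gamma>0$, we can take $B$ so small and $T$ so large that the averaged flow over time $T$ maps $B$ into the concentric ball of half the radius. Fix $\delta$ small enough. Then $z(jT)\in B$ and $z(t)\in U$ for as long as the successive windows $[jT,(j+1)T]$ are good. We estimate how long this is for two kinds of noise.

*Pulse noise.* Let $v(t)=\sum_j\epsilon_jv_0(t-j-\xi)$, with independent fair signs and $\xi$ uniform on $[0,1]$. Here $v_0$ is smooth and supported in $(0,1)$, with $\int v_0=0$ and $\int v_0^2=\sigma^2$. The integrals of $a_1$ and $a_2$ over any interval are $O(1/\Gamma)$. Every window is therefore good when $\Gamma$ is large.

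*Gaussian noise.* Let $v$ be Gaussian with $\rho=\int_{-\infty}^{\infty}|\langle v(0)v(t)\rangle|\,dt<\infty$. Then $\int_0^Sv$ is Gaussian with variance at most $\rho S$. Diagonalizing the covariance on $[0,S]$ gives

$$\int_0^S(v^2-\sigma^2)\,dt=\sum_j\ell_j(\xi_j^2-1),\qquad 0\le\ell_j\le\rho,\quad\sum_j\ell_j=\sigma^2S,$$

with independent standard normal variables $\xi_j$. Since $\ln\langle e^{x(\xi_j^2-1)}\rangle\le2x^2$ for $|x|\le1/4$,

$$\ln\Big\langle\exp\Big(x\int_0^S(v^2-\sigma^2)\,dt\Big)\Big\rangle\le2x^2\rho\sigma^2S\qquad\text{for }|x|\le\frac1{4\rho}.$$

For fixed $\delta'>0$ and $t\le T$, Chernoff's bound now gives $\Pr(|\int_0^ta_i|>\delta')\le2e^{-c\Gamma}$.

Apply this on a grid of spacing $d$. If the bounds hold at all grid points, then between neighbouring points $\int v_\Gamma^2\le\sigma^2d+2\delta'$ and $\int|v_\Gamma|\le[d(\sigma^2d+2\delta')]^{1/2}$. For small $d$ and $\delta'$ the window is then good. So each window fails to be good with probability at most $Ce^{-c\Gamma}$. A union bound over $e^{c\Gamma/2}$ windows gives part (iii) below, after decreasing $c$.

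> **Theorem 3.** Let $f$ be given by Eq. (5.1). If $\sigma<\sigma_c$, then for every $F$, every $\gamma\ge0$ and almost every $z(0)$, the time of fall almost surely stays bounded as $\Gamma\to\infty$.
>
> If $\sigma>\sigma_c$, take $\theta_*$, $F$, $U$ and $B$ as above, and let $z(0)\in B$.
>
> (i) For every $\gamma\ge0$, the exit time from $U$ tends to infinity almost surely as $\Gamma\to\infty$.
>
> (ii) For $\gamma>0$, pulse noise and large $\Gamma$, the state never leaves $U$.
>
> (iii) For $\gamma>0$, Gaussian noise with integrable covariance and large $\Gamma$, the exit time exceeds $e^{c\Gamma}$ with probability at least $1-e^{-c\Gamma}$, for some $c>0$.

An example is the Gaussian force with

$$\big\langle(f(t)-F)(f(0)-F)\big\rangle=A\,(1-\Gamma|t|)\,e^{-\Gamma|t|}.\tag{5.7}$$

It corresponds to $\langle v(0)v(t)\rangle=\sigma^2(1+|t|)e^{-|t|}$ with $\sigma^2=A/\Gamma^2$. The criterion is thus $A/\Gamma^2>\sigma_c^2\approx1.650$. The same ratio appears in [11], but here the spectrum vanishes at zero frequency and the stable position is tilted. In physical units the criterion says that the mean square velocity fluctuation of the centre of mass must exceed about $0.275\,gl$.

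Part (ii) also shows that condition (b) of Theorem 1 is sharp for $\gamma>0$. Suppose $P^2k(\theta_*)>1$ at an interior point of $I$. Take $v_0$ close to a square wave, with $\sup|v_0|<P$ and $k(\theta_*)\sigma^2>1$. Since $p=q/y-v_\Gamma$, a small enough $U$ gives an open set of motions with $\theta\in I$ and $|p|\le P$ for all time.

Finally, the lifetime in part (iii) cannot be infinite. Let $f$ be any stationary ergodic Gaussian force with continuous paths and positive variance. This includes the noise of [11]. Choose $\tau$ so that its normalized covariance $C_f$ is at least $1/2$ on $[0,\tau]$.

The process $f(t)-C_f(t)f(0)$ is independent of $f(0)$. Hence for every $f_*$ the event that $f\ge f_*$ on $[0,\tau]$ has positive probability. By ergodicity such an interval eventually occurs, almost surely.

On that interval, integrate Eq. (2.7) against a smooth bump $\chi\ge0$. If $|\theta|\le\theta_m<\pi/2$ throughout, we find

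$$\int(\ddot\chi-\gamma\dot\chi)\,s\,dt\le\Big(1-f_*\min_{|\theta|\le\theta_m}u'\Big)\int\chi\,dt .\tag{5.8}$$

The left side is bounded independently of $f_*$, so this is impossible for large $f_*$. Under such a force, almost surely every motion leaves every cone $|\theta|\le\theta_m<\pi/2$.

## VI. Conclusion

Whether a horizontal force can balance a sliding stick without feedback is decided by the convexity of the function $h$ in Eq. (1.2). Within $\arcsin(1/3)$ of the vertical nothing works. In any wider cone, with any nonzero drag, a coloured noise of zero mean balances the vertical stick permanently. A fast noise with a steady bias holds it at a tilt when $\sigma>\sigma_c$, and fails when $\sigma<\sigma_c$.

Theorem 1(c) shows that stabilization requires the plate to pull on the foot at times, so the foot must run in a groove. A stick that simply rests on a frictionless plate cannot be balanced by any horizontal force chosen in advance.

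Our analysis is planar. Without drag we have proved permanent stability for a periodic force, but only arbitrarily long finite lifetimes for noise. Whether noise can balance the undamped stick forever remains open.
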